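\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amsfonts,amsthm,amssymb}
\newcommand\sA{\mathcal A}
\newcommand\sC{\mathcal C}
\newcommand\sH{\mathcal H}
\newcommand\sW{\mathcal W}
\newcommand\ep{\epsilon}
\renewcommand\tilde\widetilde
\renewcommand\hat\widehat
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Completeness of the quasideterminant solutions to the noncommutative $q$-difference two-dimensional Toda lattice equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{LNS}, Li, Nimmo and Shen used Darboux transformations to obtain a family of quasicasoratian solutions of a noncommutative $q$-difference two-dimensional Toda lattice ($q$-2DTL) equation. In this paper we pass from that family to the general solution. We first recover an arbitrary regular holomorphic solution on a bidisc $|x|<R_1$, $|y|<R_2$ from a linear system of Marchenko type. We then prove that it is a limit of quasicasoratians of plane waves on the vacuum $X_n=1$ if and only if $(1-q)^2R_1R_2\le1$, and that the error is then exponentially small in the order of the quasideterminant. At $q=1$ neither regularity nor a bound on the radii is needed. Finally, we show that $k+l+1$ eigenfunctions of any seed reproduce any formal solution modulo $(x^{k+1},y^{l+1})$ at all lattice sites at once, and that this number is optimal.
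\end{abstract}

\section{Introduction}
Noncommutative (nc) soliton equations, whose unknowns take values in an associative algebra, have been studied intensively, and quasideterminants \cite{GGRW} have become the usual language for their exact solutions. The non-Abelian two-dimensional Toda lattice \cite{LN1}, its discrete versions \cite{BRRS} and the two-component KP equation \cite{ZLS} have all been treated in this way. Such constructions give families of special solutions, and it is natural to ask how much of the solution space they reach.

The $q$-2DTL equation and its Casorati determinant solutions go back to \cite{KS,KOS}. Li, Nimmo and Shen \cite{LNS} found its nc form
\begin{equation}\label{toda}
D_2\bigl(D_1(X_n)X_n^{-1}\bigr)=\sigma_2(X_{n+1})X_n^{-1}-\sigma_1\bigl(\sigma_2(X_n)X_{n-1}^{-1}\bigr),
\end{equation}
where $\sigma_i$ are $q$-shifts and $D_i$ are $q$-difference operators. Using the Darboux transformation for twisted derivations \cite{LN2}, they proved that a quasicasoratian of $N$ eigenfunctions of a seed solution is again a solution. Li, Wang, Yao and Shen \cite{LWYS} later added a binary Darboux transformation and Grammian solutions in the commutative case.

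Several results on the size of such families are known for other equations. The general solution of the commutative Toda hierarchy is described by a factorization of infinite matrices (see \cite{T}). The initial value problem for the finite non-Abelian Toda lattice was solved in formal series by Etingof, Gelfand and Retakh \cite{EGR}. Limits of KdV multisolitons were studied by Marchenko \cite{M}. The work closest to our question is that of Ganzha \cite{G}, who proved that iterated Moutard and Ribaucour transformations attain any finite jet of a solution at a point. Density of jets for finite-gap solutions is treated in \cite{QS}. Matching jets does not by itself give convergence on any open set.

In this paper we prove a converse to the theorem of \cite{LNS}. Theorem \ref{main} states that every regular holomorphic solution on a bidisc is a locally uniform limit of multisoliton quasicasoratians, at a geometric rate, and gives the exact range of bidiscs for which this is true. Regularity is an invertibility condition which always holds near the origin and is void for $q=1$. For matrix-valued solutions we show that it is also necessary. No smallness, decay or periodicity is assumed. We know of no earlier theorem of this kind even for the scalar 2DTL equation with $q=1$. Theorem \ref{jets} is a jet theorem for an arbitrary seed, with the optimal number of eigenfunctions.

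The paper is arranged as follows. Sections 2 and 3 collect what we need on quasideterminants, $q$-difference operators and Darboux transformations. In Section 4 we represent an arbitrary regular solution by a linear system. Theorem \ref{main} is proved in Section 5 and Theorem \ref{jets} in Section 6. Section 7 contains conclusions.

\section{Quasideterminants}
Only elementary facts are needed, and we refer to \cite{GGRW} for the general theory. Let $A$ be an invertible $N\times N$ matrix over a unital ring $\mathcal R$, $B$ a column, $C$ a row and $d\in\mathcal R$. Then
\[
\begin{vmatrix}A&B\\ C&\fbox{$d$}\end{vmatrix}=d-CA^{-1}B .
\]

\paragraph{Expansion coefficients}
We regard rows as elements of the left module $\mathcal R^N$. A square matrix is invertible exactly when its rows form a basis. If $B$ is the $j$th unit column and $d=0$, the quasideterminant above is minus the coefficient of the $j$th row of $A$ in the expansion of $C$.

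\paragraph{Exchange}
Suppose that a left module is a direct sum $\sH'\oplus\mathcal Rh$, with $\mathcal Rh$ free on $h$. If $h'\equiv\gamma h$ modulo $\sH'$ and $\gamma$ is invertible, then $h'$ can replace $h$ in this decomposition, and $h\equiv\gamma^{-1}h'$.

\section{Twisted derivations and Darboux transformations}
\subsection{$q$-difference operators}
Throughout, $\sA$ is a complex unital Banach algebra, $0<q\le1$, and
\[
\ep=1-q,\qquad q_1=q^\alpha,\qquad q_2=q^\beta\qquad(\alpha,\beta>0).
\]
The shifts $\sigma_1,\sigma_2$ replace $x$ by $q_1x$ and $y$ by $q_2y$. For $q<1$ put
\[
D_1=\frac{1-\sigma_1}{\ep x},\qquad D_2=\frac{1-\sigma_2}{\ep y},\qquad [k]_i=\frac{1-q_i^k}{\ep}.
\]
For $q=1$ put $D_1=\partial_x$, $D_2=\partial_y$ and $[k]_i=k$. In both cases $\sigma_1=1-\ep xD_1$, $D_1x^k=[k]_1x^{k-1}$, and
\[
D_i(ab)=D_i(a)b+\sigma_i(a)D_i(b)=D_i(a)\sigma_i(b)+aD_i(b).
\]
We write $\int_0^xh(s)\,d_1s$ for the holomorphic $D_1$-primitive that vanishes at $0$. For $q<1$ it is the Jackson integral $\ep x\sum_{k\ge0}q_1^kh(q_1^kx)$. Its norm is at most $|x|\sup\|h\|/[1]_1$, and
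\begin{equation}\label{leib}
D_1\int_0^xh(x,s)\,d_1s=h(q_1x,x)+\int_0^xD_1h(x,s)\,d_1s .
\end{equation}
The same conventions apply to $y$. The $q$-exponentials \cite{KC} satisfy
\begin{equation}\label{exp}
e_i(t)=\sum_{k\ge0}\frac{t^k}{[k]_i!}\quad(\ep|t|<1),\qquad
e_i(t)^{-1}=\sum_{k\ge0}\frac{q_i^{k(k-1)/2}(-t)^k}{[k]_i!}.
\end{equation}
The second series is entire, so $e_i$ is meromorphic on $\mathbb C$.

\begin{lem}\label{ode}
Let $T(t)$ be holomorphic on a disc about $0$, with values in a unital Banach algebra, and let $1-\ep tT(t)$ be invertible there. Then $D_iU=TU$, $U(0)=1$ has a holomorphic solution which is invertible on the whole disc. Every holomorphic solution of $D_ih=Th$, with values in a Banach module over the algebra, equals $Uh(0)$. The same holds with the order of all products reversed.
\end{lem}
\begin{proof}
For $q=1$ this is classical. For $q<1$ the equation reads $h(q_it)=F(t)h(t)$ with $F=1-\ep tT$. Since $\sum_k\|F(q_i^kt)^{\pm1}-1\|$ converges locally uniformly, the products $F(q_i^kt)\cdots F(q_it)F(t)$ converge to an invertible holomorphic function $\Pi(t)$. Every solution satisfies $h(0)=\Pi(t)h(t)$. Since $\Pi(t)=\Pi(q_it)F(t)$, we may take $U=\Pi^{-1}$.
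\end{proof}

\subsection{Darboux transformations}
With $J_n=D_1(X_n)X_n^{-1}$ and $V_n=\sigma_2(X_{n+1})X_n^{-1}$, equation \eqref{toda} reads $D_2J_n=V_n-\sigma_1V_{n-1}$. Its Lax pair \cite{LNS} is
\begin{equation}\label{lax}
D_1\phi_n=J_n\phi_n-\phi_{n+1},\qquad D_2\phi_{n+1}=V_n\phi_n .
\end{equation}
Let $\Theta_n$ be a row of $N$ eigenfunctions, and let $\sC_n$ be the matrix with rows $\Theta_n,\dots,\Theta_{n+N-1}$. If $\sC_n$ is invertible, there is a unique relation
\begin{equation}\label{rel}
\sum_{j=0}^Nw_j(n)\Theta_{n+j}=0,\qquad w_N=1.
\end{equation}
The \emph{quasicasoratian of order $N$} of \cite{LNS} is
\begin{equation}\label{qc}
\hat X_n=w_0(n)X_n=\begin{vmatrix}\Theta_{n+N}&\fbox{$0$}\\ \vdots&\vdots\\ \Theta_{n+1}&0\\ \Theta_n&1\end{vmatrix}X_n .
\end{equation}
The next statement is the result of \cite{LNS}. We give a direct proof, because the iteration used there needs the intermediate steps to be invertible, and we shall not know that they are.

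\begin{prop}\label{dt}
If $\sC_n$ and $w_0(n)$ are invertible at three consecutive sites, then $\hat X$ satisfies \eqref{toda} at the middle one.
\end{prop}
\begin{proof}
Apply $D_1$ to \eqref{rel} and add \eqref{rel} at the site $n+1$. The result is a relation among $\Theta_n,\dots,\Theta_{n+N}$, so it is a left multiple of \eqref{rel}. Likewise, $D_2$ of \eqref{rel} is a left multiple of \eqref{rel} at the site $n-1$. Call the multipliers $\hat J_n$ and $\hat V_{n-1}$, and put $w_{-1}=0$. For $0\le j\le N$ we get
\begin{align}
D_1w_j(n)+\sigma_1(w_j(n))J_{n+j}+w_{j-1}(n+1)-\sigma_1w_{j-1}(n)&=\hat J_nw_j(n),\label{E1}\\
D_2w_{j-1}(n)+\sigma_2(w_j(n))V_{n+j-1}&=\hat V_{n-1}w_j(n-1).\label{E2}
\end{align}
The case $j=0$ gives $\hat J_n=D_1(\hat X_n)\hat X_n^{-1}$ and $\hat V_{n-1}=\sigma_2(\hat X_n)\hat X_{n-1}^{-1}$. The case $j=N$ gives
\begin{equation}\label{top}
\hat J_n=J_{n+N}+w_{N-1}(n+1)-\sigma_1w_{N-1}(n),\qquad \hat V_{n-1}=V_{n+N-1}+D_2w_{N-1}(n).
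\end{equation}
Hence $D_2\hat J_n=\hat V_n-\sigma_1\hat V_{n-1}$.
\end{proof}

\section{Regular solutions of the noncommutative $q$-2DTL equation}
Fix a bidisc $\Delta=\{|x|<R_1,\ |y|<R_2\}$ of finite radii and an integer $p\ge1$. A \emph{solution} is a family $X_0,\dots,X_p$ of holomorphic maps from $\Delta$ to the invertible elements of $\sA$ which satisfies \eqref{toda} for $0<n<p$. Nothing is imposed at the two ends, so any segment of a solution on the infinite lattice qualifies. We call the solution \emph{regular} if
\begin{equation}\label{Z}
Z_n=\sigma_1X_n+\ep^2xy\,\sigma_2X_{n+1}
\end{equation}
is invertible on $\Delta$ for $0\le n<p$. Every solution is regular near the origin, and every solution is regular if $q=1$. In this section $X$ is a regular solution.

\subsection{The Goursat problem for the Lax pair}
We call the pair of equations \eqref{lax} the \emph{link} $n$. An eigenfunction is now a holomorphic solution $\phi_0,\dots,\phi_p$ of the links $0,\dots,p-1$. Since $\phi_{n+1}=J_n\phi_n-D_1\phi_n$ and $\phi_{n-1}=V_{n-1}^{-1}D_2\phi_n$, we have
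\begin{equation}\label{van}
\phi_n(x,0)\equiv0\ \Rightarrow\ \phi_k(x,0)\equiv0\ \ (k\ge n),\qquad
\phi_n(0,y)\equiv0\ \Rightarrow\ \phi_k(0,y)\equiv0\ \ (k\le n).
\end{equation}

\begin{lem}\label{ext}
A solution of one link extends uniquely to an eigenfunction.
\end{lem}
\begin{proof}
Applying $D_1$ to $V_{n-1}X_{n-1}=\sigma_2X_n$ gives $D_1V_{n-1}=\sigma_2(J_n)V_{n-1}-\sigma_1(V_{n-1})J_{n-1}$. Suppose that $\phi_{n+1}=J_n\phi_n-D_1\phi_n$ and $D_2\phi_n=V_{n-1}\phi_{n-1}$. This identity and \eqref{toda} then give
\[
D_2\phi_{n+1}-V_n\phi_n=\sigma_1(V_{n-1})\bigl(J_{n-1}\phi_{n-1}-D_1\phi_{n-1}-\phi_n\bigr).
\]
So a solution of either of the links $n-1$, $n$ extends to the other.
\end{proof}

\begin{lem}\label{goursat}
Let $0\le n<p$ and $(x',y')\in\Delta$, and let $h$ be holomorphic on the relevant disc. Each of the conditions
\[
\text{\rm(a)}\ \ \phi_n(0,y)=0,\ \ \phi_{n+1}(x,y')=h(x),\qquad\qquad
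\text{\rm(b)}\ \ \phi_{n+1}(x,0)=0,\ \ \phi_n(x',y)=h(y)
\]
determines a unique eigenfunction. It depends holomorphically on $y'$, respectively $x'$, if $h$ does.
\end{lem}
\begin{proof}
Put $\chi=X_n^{-1}\phi_n$, $\psi=\phi_{n+1}$, $A=\sigma_1(X_n)^{-1}$ and $B=\sigma_2X_{n+1}$. The link $n$ becomes
\begin{equation}\label{dirac}
D_1\chi=-A\psi,\qquad D_2\psi=B\chi .
\end{equation}
Both $1+\ep^2xyAB=AZ_n$ and $1+\ep^2xyBA=Z_nA$ are invertible. The two cases are therefore symmetric, and we treat (a).

Fix $r<R_1$. Let $H$ be the space of $\sA$-valued functions holomorphic for $|x|<r$ and continuous for $|x|\le r$, with the sup norm. Eliminating $\chi$ gives $D_2\psi=T(y)\psi$, where $T(y)\psi=-B\int_0^xA\psi\,d_1s$ is a holomorphic family of bounded operators on $H$.

We check that $1-\ep yT(y)$ is invertible. For $k\in H$, the equation $(1-\ep yT)\psi=k$ is equivalent to
\[
\psi=k-\ep yBI,\qquad D_1I=-\ep yAB\,I+Ak,\qquad I(0)=0 .
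\]
Since $AZ_n$ is invertible, Lemma \ref{ode} gives an invertible $U$ on $|x|<R_1$ with $D_1U=-\ep yABU$. The unique solution is then $I=U\int_0^x\sigma_1(U)^{-1}Ak\,d_1s$.

Lemma \ref{ode} now gives an invertible fundamental solution $\mathcal U(y)$ for $T$, and $\psi=\mathcal U(y)\mathcal U(y')^{-1}h$ is the unique solution of the problem. Let $r\to R_1$ and apply Lemma \ref{ext}.
\end{proof}

Define eigenfunctions $\eta_n(x,y;x')$, $\xi_n(x,y;y')$ and $\zeta^{(k)}_n(x,y)$, $0<k<p$, by
\begin{align*}
\eta_1(x,0;x')&=0,&\eta_0(x',y;x')&=1,\\
\xi_{p-1}(0,y;y')&=0,&\xi_p(x,y';y')&=X_p(x,y'),\\
\zeta^{(k)}_{k-1}(0,y)&=0,&\zeta^{(k)}_k(x,0)&=X_k(x,0).
\end{align*}
From \eqref{lax} we get $\zeta^{(k)}_{k+1}(x,0)=0$ and $\zeta^{(k)}_k(0,y)=X_k(0,0)$. By \eqref{van}, the matrix $(\zeta^{(k)}_n(0,y))_{0<n,k<p}$ is triangular and invertible.

The functions $\eta$ and $\xi$ serve as Riemann functions. An eigenfunction with $\phi_0(0,y)=0$ satisfies
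\begin{equation}\label{R1}
\phi_n=\delta_{n1}\phi_1(x,0)-\int_0^x\eta_n(x,y;q_1s)\phi_1(s,0)\,d_1s\qquad(n=0,1).
\end{equation}
An eigenfunction with $\phi_p(x,0)=0$ satisfies, with $\chi=X_{p-1}^{-1}\phi_{p-1}$,
\begin{equation}\label{R2}
\phi_n=\delta_{n,p-1}X_{p-1}\chi(0,y)+\int_0^y\xi_n(x,y;q_2t)\chi(0,t)\,d_2t\qquad(n=p-1,p).
\end{equation}
Indeed, by \eqref{leib} the right-hand sides solve the links $0$ and $p-1$ respectively. They have the same data on the axes as $\phi$, so Lemma \ref{goursat} applies. By \eqref{van}, formula \eqref{R1} holds for $\zeta^{(k)}$ and $\xi$, and \eqref{R2} holds for $\eta$ and $\zeta^{(k)}$.

\subsection{A linear system for an arbitrary regular solution}
Choose $r_i<R_i$ and let $\Delta'$ be the open bidisc with these radii. Let $H_1$ and $H_2$ be the spaces of $\sA$-valued functions of $x'$ and of $y'$, holomorphic on the discs of radii $r_1$ and $r_2$ and continuous on their closures. In the left $\sA$-module $\sH=H_1\oplus\sA^{p-1}\oplus H_2$ put
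\[
\Psi_n(x,y)=\bigl(\eta_n(x,y;\cdot),\ (\zeta_n^{(k)}(x,y))_k,\ \xi_n(x,y;\cdot)\bigr),
\]
\[
f(x)=\Psi_1(x,0),\qquad g(y)=X_{p-1}(0,y)^{-1}\Psi_{p-1}(0,y).
\]
Then $\Psi_n$ solves \eqref{lax}. The first component of $f$ and the last component of $g$ vanish. Put
\[
f_k=(-D_1)^{k-1}f\quad(k\ge1),\qquad g_k=D_2^{\,p-1-k}g\quad(k\le p-1).
\]
For $(x,y)\in\Delta'$ and $1\le n\le p$, define bounded left $\sA$-linear maps into $\sH$ by
\begin{gather*}
P\eta=(\eta,0,0)-\int_0^x\eta(q_1s)f(s)\,d_1s,\qquad
Q\xi=(0,0,\xi)+\int_0^y\xi(q_2t)g(t)\,d_2t,\\
M_n(\eta,\gamma,\xi)=P\eta+\sum_{k=1}^{n-1}\gamma_kf_k+\sum_{k=n}^{p-1}\gamma_kg_k+Q\xi ,
\end{gather*}
where $(\eta,\gamma,\xi)\in\sH$. These maps are built from $f$ and $g$ alone and are holomorphic in $(x,y)$. For $p=1$ and $q=1$, the operator $M_1$ is a local version of the Gelfand--Levitan--Marchenko operator in Nizhnik's theory of the hyperbolic Dirac system \cite{N}.

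\begin{prop}\label{marchenko}
The operators $M_1,\dots,M_p$ are invertible on all of $\Delta'$. Moreover:
\begin{enumerate}
\item[\rm(i)] for $0<n<p$, $X_n$ is the $\gamma_n$-component of $M_n^{-1}f_n$;
\item[\rm(ii)] $X_p$ is the value at $y'=y$ of the last component of $M_p^{-1}f_p$;
\item[\rm(iii)] $X_0^{-1}$ is the value at $x'=x$ of the first component of $M_1^{-1}g_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Formulae \eqref{R1} and \eqref{R2} say that
\[
\Psi_0=P\eta_0,\qquad\Psi_1=P\eta_1+f,\qquad\Psi_p=Q\xi_p,\qquad\Psi_{p-1}=Q\xi_{p-1}+X_{p-1}g .
\]
We have $(D_1P)\eta=-\eta(q_1x)f$ and $(D_2Q)\xi=\xi(q_2y)g$. Induction with $\Psi_{n+1}=J_n\Psi_n-D_1\Psi_n$ and $\Psi_{n-1}=V_{n-1}^{-1}D_2\Psi_n$ therefore gives, for $0\le n\le p$,
\begin{equation}\label{star}
P\eta_n+\sum_{k=1}^na_{nk}f_k=\Psi_n=Q\xi_n+\sum_{k=n}^{p-1}b_{nk}g_k .
\end{equation}
The coefficients are holomorphic, with $a_{nn}=1$ for $n>0$ and $b_{nn}=X_n$ for $n<p$. The latter uses $V_{n-1}^{-1}\sigma_2X_n=X_{n-1}$. Once invertibility is known, (i)--(iii) follow from \eqref{star}, $\xi_p(x,y;y)=X_p$ and $\eta_0(x,y;x)=1$.

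First take $x=0$. For $0<n<p$ we have $\xi_n=0$, so $\Psi_n=\sum_kb_{nk}g_k$. The middle components of $g_1,\dots,g_{p-1}$ thus form the invertible matrix $(b_{nk})^{-1}(\zeta_n^{(k)}(0,y))$. Hence $M_1(0,y)$ is block triangular with invertible diagonal blocks.

Next, \eqref{star} gives $f=M_1\mathbf b$ with $\mathbf b=(-\eta_1,(b_{1k})_k,\xi_1)$. Therefore
\[
D_1M_1=M_1T,\qquad T(\eta,\gamma,\xi)=-\eta(q_1x)\,\mathbf b .
\]
The operator $T$ factors through $\sA$. For any two linear maps $F,G$, the map $1-FG$ is invertible if $1-GF$ is. So $1-\ep xT$ is invertible provided that
\[
h=1-\ep x\,\eta_1(x,y;q_1x)
\]
is invertible in $\sA$. The link $0$ implies $\sigma_1\phi_0=\sigma_1(X_0)X_0^{-1}\phi_0+\ep x\phi_1$. Apply this to $\eta$ and then put $x'=q_1x$. We get $\eta_0(x,y;q_1x)=X_0\sigma_1(X_0)^{-1}h$, and hence
\[
D_2h=-\ep x\,\sigma_2(X_1)\sigma_1(X_0)^{-1}h,\qquad h(x,0)=1 .
\]
Since $Z_0$ is invertible, Lemma \ref{ode} in $y$ shows that $h$ is invertible. Lemma \ref{ode} in $x$ then shows that $M_1$ is invertible on $\Delta'$.

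Finally, $M_{n+1}$ arises from $M_n$ by exchanging $g_n$ for $f_n$. By \eqref{star}, the coefficient of $g_n$ in $f_n$ is $X_n$, which is invertible. So all the $M_n$ are invertible.
\end{proof}

\section{Completeness of the quasicasoratian solutions}
\subsection{Soliton solutions and the main theorem}
For $c\in\mathbb C\setminus\{0\}$, the vacuum $X_n=c^n$ has the eigenfunctions
\begin{equation}\label{waves}
\Theta_n=\sum_sz_s^n\,e_1(-xz_s)\,e_2(cy/z_s)\,\gamma_s ,
\end{equation}
where the sum is finite, $z_s\in\mathbb C\setminus\{0\}$, and $\gamma_s\in\sA^N$ are constant rows. We call the corresponding quasicasoratian \eqref{qc} a \emph{soliton solution of order $N$}, with spectral parameters $z_s$. It is \emph{defined} at a point if the exponentials in \eqref{waves} are finite there and $\sC_0,\dots,\sC_p$ are invertible. When we speak of a limit at a point or on a compact set, all but finitely many terms must be defined there.

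\begin{thm}\label{main}
Consider soliton solutions on the vacuum $c^n$.
\begin{enumerate}
\item[\rm(a)] Let $(1-q)^2|c|R_1R_2\le1$. Let $S$ be any subset of the annulus $\{z\ne0:\ \ep|c|R_2\le|z|,\ \ep R_1|z|\le1\}$ with an accumulation point in that annulus. For every regular solution $X$ on $\Delta$ and every compact $K\subset\Delta$ there is $\delta\in(0,1)$ with the following property. For all large $N$, some soliton solution $\hat X$ of order $N$, with spectral parameters in $S$, is defined on $K$ and satisfies
\[
\max_{0\le n\le p}\ \max_K\|\hat X_n-X_n\|\le\delta^N .
\]
\item[\rm(b)] If $(1-q)^2|c|R_1R_2>1$, no regular solution on $\Delta$ is even a pointwise limit of soliton solutions.
\item[\rm(c)] If $(1-q)^2|c|R_1R_2\le1$ and $\sA$ is a full matrix algebra, a solution on $\Delta$ is a locally uniform limit of soliton solutions if and only if it is regular.
\end{enumerate}
\end{thm}

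The substitution $X_n(x,y)\mapsto c^nX_n(x,cy)$ preserves \eqref{toda} and regularity. It carries soliton solutions on the vacuum $1$ to those on $c^n$. We therefore take $c=1$.

Part (a) is proved in the next three subsections. Choose $\Delta'$ so that $K\subset\Delta'$. All estimates are uniform on $K$, and $C$ denotes various constants independent of $m$ and $N$. We put
\[
\nu(j)=j^2\quad(q<1),\qquad\nu(j)=j\log j\quad(q=1).
\]

\subsection{Approximation by double quasiwronskians}
We first replace the kernels in $M_n$ by degenerate ones. This leads to $q$-analogues of the double Wronskians of \cite{HOS}, whose nc form appears in \cite{ZLS}.

The components of $f$ and $g$ are holomorphic functions of $(x,y')\in\Delta$ and $(x',y)\in\Delta$ respectively. Truncate their Taylor series to degree less than $m$ in each variable. We mark with a tilde everything built from the truncations. By Cauchy's estimates there is $\delta_1<1$ such that the changes in $f_1,\dots,f_p$, $g_0,\dots,g_{p-1}$ and $M_n$ are $O(\delta_1^m)$. For large $m$, the $\tilde M_n$ are therefore invertible on $K$, with uniformly bounded inverses. The rules (i)--(iii) of Proposition \ref{marchenko} define functions $\tilde X_n$ with
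\begin{equation}\label{err1}
\tilde X_n=X_n+O(\delta_1^m)\qquad(0\le n\le p).
\end{equation}

Let $\sH_m\subset\sH$ consist of the elements whose first and last components are polynomials of degree less than $m$. Using their coefficients, identify $\sH_m$ with $\sA^d$, where $d=2m+p-1$. The image of $\tilde M_n-1$ lies in $\sH_m$, so $\tilde M_n$ restricts to a bijection of $\sH_m$. Put
\[
\kappa_j=\frac1{[j]_1!}\prod_{i=0}^{j-1}(q_1^ix'-x),\qquad
\lambda_j=\frac1{[j]_2!}\prod_{i=0}^{j-1}(y-q_2^iy'),
\]
and define rows in $\sA^d$ by
\[
u_k(x)=\begin{cases}\tilde P\kappa_{-k},&-m<k\le0,\\ \tilde f_k,&k\ge1,\end{cases}\qquad
v_k(y)=\begin{cases}\tilde Q\lambda_{k-p},&p\le k<p+m,\\ \tilde g_k,&k\le p-1.\end{cases}
\]
These are polynomials, and they vanish for $|k|>m+p$. For $j\ge1$ we have $D_1\kappa_j=-\kappa_{j-1}$ and $D_2\lambda_j=\lambda_{j-1}$. Also $\kappa_j=0$ at $x'=x$ and $\lambda_j=0$ at $y'=y$. The formulae for $D_1P$ and $D_2Q$ now give
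\begin{equation}\label{disp}
D_1u_k=-u_{k+1},\qquad D_2v_k=v_{k-1}.
\end{equation}
Let $W_n$ be the $d\times d$ matrix with rows $u_{1-m},\dots,u_{n-1},v_n,\dots,v_{p+m-1}$.

\begin{lem}\label{dw}
For large $m$ and $0\le n\le p$, the matrix $W_n$ is invertible on $K$. The coefficient of $v_n$ in the expansion of $u_n$ in its rows is $\tilde X_n$. The norms of $W_n^{-1}$ and of all $u_k$, $v_k$ are at most $e^{C\nu(m)}$.
\end{lem}
\begin{proof}
The $\kappa_j$ and $\lambda_j$ with $j<m$, together with the unit vectors of $\sA^{p-1}$, form a basis of $\sH_m$. The coordinate of $(\eta,\gamma,\xi)$ at $\kappa_0$ is $\eta(x)$, and its coordinate at $\lambda_0$ is $\xi(y)$. For $n\ge1$ the rows of $W_n$ are the images of this basis under $\tilde M_n$, so the first two claims follow from (i) and (ii). By (iii), the coefficient of $u_0$ in the expansion of $v_0$ in the rows of $W_1$ is $\tilde X_0^{-1}$. An exchange gives the two claims for $n=0$.

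The sup norm and the coefficient norm on $\sH_m$ agree up to a factor $C^m$. For $j<m$ we have $\|\kappa_j\|\le C^m$. Each application of $D_1$ multiplies the coefficients of $\tilde f$ by at most $Cm$, and $D_1^m\tilde f=0$. Hence $\|u_k\|\le(Cm)^m$. From
\[
x'\kappa_j=q_1^{-j}\bigl([j+1]_1\kappa_{j+1}+x\kappa_j\bigr),
\]
the monomials of degree less than $m$ have coordinates at most $(Cmq_1^{-m})^m$ in the basis $\kappa_j$. The same estimates hold in $y$. Since $\tilde M_n^{-1}$ and $\tilde X_0$ are uniformly bounded, the last claim follows.
\end{proof}

\subsection{From double quasiwronskians to quasicasoratians}
We now place the rows $u_k$ and $v_k$ at the two ends of a large Casorati matrix whose middle part is a Toeplitz matrix. The Wiener--Hopf factorization of its symbol decouples the two ends up to a small Hankel term. This device is familiar from the Geronimo--Case and Borodin--Okounkov formula \cite{GC,BO}.

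Since $\ep^2r_1r_2<1$, we can choose $\rho>\ep r_2$ with $\ep r_1\rho<1$. This is where the hypothesis on the radii enters. Let $\sW$ be the Banach algebra of series $h=\sum_{k\in\mathbb Z}h_kz^k$, $h_k\in\sA$, with norm $\sum\|h_k\|\rho^k$. We write $\Pi_{<n}$ for the projection onto the powers below $n$, $\sW_{<n}$ for its image, and so on. By \eqref{exp}, the scalar series
\[
e_+=e_1(-xz),\qquad e_-=e_2(y/z)
\]
and their inverses are uniformly bounded in $\sW$. For $N\ge2(m+p)$ define $\mu\colon\sW\to\sA^{N-d}\oplus\sA^d=\sA^N$ by
\[
\mu(h)=\Bigl(h_{p+m},\dots,h_{N-m},\ \ \sum_{k>-m}h_{N+k}u_k(0)-\sum_{k<p+m}h_kv_k(0)\Bigr).
\]
Both sums are finite. The rows
\begin{equation}\label{theta}
\Theta_k=\mu(z^ke_+e_-)
\end{equation}
are eigenfunctions of the vacuum.

\begin{lem}\label{szego}
There are $\vartheta,c_0>0$ with the following property. If $m=\lfloor\vartheta N\rfloor$ and $N$ is large, the matrices $\sC_0,\dots,\sC_p$ of \eqref{theta} are invertible on $K$, and $\hat X_n=\tilde X_n+O(e^{-c_0\nu(N)})$ for $0\le n\le p$.
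\end{lem}
\begin{proof}
Fix $n$ and define $\Gamma\colon\sW\to\sW_{<n}\oplus\sA^N\oplus\sW_{\ge n}$ by
\[
\Gamma w=\bigl(\Pi_{<n}(we_+),\ \mu(we_+e_-),\ \Pi_{\ge n}(z^{-N}we_-)\bigr).
\]
The outer components vanish exactly when $w$ involves only $z^n,\dots,z^{n+N-1}$. The middle component is then $\sum w_k\Theta_k$. So if $\Gamma$ is bijective, $\sC_n$ is invertible. In that case the solution of $\Gamma w=(0,0,z^n)$ is $w=\sum_jw_j(n)z^{n+j}$, with $w_j(n)$ as in \eqref{rel}, and
\begin{equation}\label{read}
\hat X_n=(we_+)_n .
\end{equation}

Multiplication by $e_+e_-$ is invertible, so the first $N-d$ entries of $\mu(we_+e_-)$ can take any values. It is therefore enough to prove that $\Gamma$ maps the subspace where they vanish bijectively onto the remaining components. This subspace consists of the $w$ with
\[
we_+e_-=h^-e_-+z^Nh^+e_+,\qquad h^-\in\sW_{<p+m},\quad h^+\in\sW_{>-m},
\]
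and $h^\pm$ are unique. By \eqref{disp} and Taylor's formula,
\[
u_k(x)=\sum_{j\ge0}\frac{(-x)^j}{[j]_1!}u_{k+j}(0),\qquad v_k(y)=\sum_{j\ge0}\frac{y^j}{[j]_2!}v_{k-j}(0).
\]
Hence the restricted map is $\Gamma_0+\Gamma_1$, where
\begin{align*}
\Gamma_0(h^-,h^+)&=\Bigl(\Pi_{<n}h^-,\ \sum_kh^+_ku_k(x)-\sum_kh^-_kv_k(y),\ \Pi_{\ge n}h^+\Bigr),\\
\Gamma_1(h^-,h^+)&=\bigl(\Pi_{<n}(z^Nh^+e_+e_-^{-1}),\ 0,\ \Pi_{\ge n}(z^{-N}h^-e_-e_+^{-1})\bigr).
\end{align*}

The coefficients of $h^\pm$ not fixed by the outer components of $\Gamma_0$ are those that multiply the rows of $W_n$. By Lemma \ref{dw}, $\Gamma_0$ is invertible, and $\|\Gamma_0^{-1}\|\le e^{C_1\nu(m)}$ for a constant $C_1$. The solution of $\Gamma_0(h^-,h^+)=(0,0,z^n)$ has $h_n^-=\tilde X_n$.

Only the terms $z^{\pm j}$ of $e_\pm^{-1}$ with $j>N-m-p\ge N/2$ contribute to $\Gamma_1$. By \eqref{exp}, there is $c_0>0$ independent of $m$ such that, for large $N$,
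\[
\|\Gamma_1\|\le C^N\sum_{i=1,2}\ \sum_{j>N/2}\frac{q_i^{j(j-1)/2}C^j}{[j]_i!}\le e^{-2c_0\nu(N)} .
\]
The same bound holds for the map $h^+\mapsto(z^Nh^+e_+e_-^{-1})_n$.

Choose $\vartheta<1/4$ with $2C_1\vartheta\le c_0$. Since $\nu(m)\le\vartheta\nu(N)$, the Neumann series shows that $\Gamma_0+\Gamma_1$ is invertible for large $N$, with
\[
\|(\Gamma_0+\Gamma_1)^{-1}-\Gamma_0^{-1}\|\le2e^{-c_0\nu(N)} .
\]
By \eqref{read}, $\hat X_n=h_n^-+(z^Nh^+e_+e_-^{-1})_n=\tilde X_n+O(e^{-c_0\nu(N)})$.
\end{proof}

\subsection{Plane waves}
By \eqref{err1} and Lemma \ref{szego}, there is $\delta<1$ such that the quasicasoratian of \eqref{theta} is within $\delta^N/2$ of $X$ for all large $N$. It remains to replace \eqref{theta} by a sum \eqref{waves}.

Consider
\[
\mathbf E(z)=(z^ke_+e_-)_{0\le k\le p+N}\in C(K)^{p+N+1},
\]
where $C(K)$ is the space of continuous scalar functions on $K$. The map $\mathbf E$ is holomorphic on the connected open annulus $|z|>\ep r_2$, $\ep r_1|z|<1$. This annulus contains $S$ and an accumulation point of $S$. A bounded linear functional that vanishes on $\mathbf E(S)$ therefore vanishes on every Laurent coefficient of $\mathbf E$. By the Hahn--Banach theorem, these coefficients lie in the closed linear span of $\mathbf E(S)$.

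Now $\Theta_k=\sum_j(z^ke_+e_-)_j\,\mu(z^j)$ is a finite sum. So $\Theta_0,\dots,\Theta_{p+N}$ can be approximated on $K$, simultaneously and arbitrarily well, by rows \eqref{waves} with $z_s\in S$. Invertibility of $\sC_n$ is an open condition, and \eqref{qc} is continuous in the entries. This proves part (a).

\subsection{Sharpness}
Write $a=\ep x$ and $b=\ep y$. The rows \eqref{waves} satisfy
\begin{equation}\label{shift}
\sigma_1\Theta_k=\Theta_k+a\Theta_{k+1},\qquad\sigma_2\Theta_{k+1}=\Theta_{k+1}-b\Theta_k .
\end{equation}

For part (b), choose $(x,y)\in\Delta$ with $ab=-1$. Take any soliton solution defined at $(q_1x,y)$ and $(x,q_2y)$. Its exponentials are then finite at $(x,y)$ as well. By \eqref{shift}, $\Theta_k(q_1x,y)=a\Theta_{k+1}(x,q_2y)$ for all $k$. Uniqueness in \eqref{rel} gives
\[
\hat X_0(q_1x,y)=\hat X_1(x,q_2y).
\]
A pointwise limit inherits this equality, which says that $Z_0(x,y)=0$. So the limit is not regular.

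For part (c), it remains to show that a limit is regular. Here $1+ab\ne0$ on $\Delta$. Take a soliton solution defined at $(x,y)$ and at its shifts by $\sigma_1$, $\sigma_2$ and $\sigma_1\sigma_2$, and let $0\le n<p$. Put $G_n(z)=\sum_jw_j(n)z^j$, and write $\langle H\rangle=\sum_kH_k\Theta_{n+k}$ for a polynomial $H$. By \eqref{shift}, both terms of
\[
F=(1+az)\sigma_1G_n-a(z-b)\sigma_2G_{n+1}
\]
are annihilated by $\langle\,\cdot\,\rangle$. Also $\deg F\le N$, and $F(0)$ is the quantity $\hat Z_n$ defined by \eqref{Z} for $\hat X$.

Suppose that $\gamma\hat Z_n=0$ with $\gamma\in\sA$. Then $\gamma F=0$, because $\sC_{n+1}$ is invertible. Putting $z=b$ shows that $\gamma\sigma_1G_n=(z-b)H$, where $\deg H\le N-1$ and $H_{N-1}=\gamma$. Hence
\[
0=\langle(1+az)(z-b)H\rangle=\sum_kH_k\,\sigma_1\sigma_2\Theta_{n+1+k},
\]
so $H=0$ and $\gamma=0$. Thus $\det\hat Z_n$ has no zeros on any smaller bidisc about the origin where the soliton solution is defined. By Hurwitz's theorem, the limit $\det Z_n$ vanishes nowhere or everywhere. It is nonzero at the origin, so the limit is regular. This completes the proof of Theorem \ref{main}.\qed

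\begin{rem}
Let $X_n$, $n\in\mathbb Z$, be a regular solution on a bidisc as in (a), with arbitrary growth in $n$. Apply (a) to growing segments and growing compact sets. This gives one sequence of soliton solutions converging locally uniformly to $X_n$ at every site. For $q=1$ the radii may also grow, so solutions on all of $\mathbb C^2$ are included.
\end{rem}

\begin{rem}
For $p=1$ there is no equation to satisfy. In the commutative case with $q=1$, the theorem thus says that \emph{any} two holomorphic functions without zeros on a bidisc are limits of $\pm\tau_1/\tau_0$ and $\pm\tau_2/\tau_1$. Here $\tau_n=\det\sC_n$ runs through the classical multisoliton Casorati determinants of the 2DTL equation.
\end{rem}

\section{Darboux transformations of an arbitrary seed}
In this section $\sA$ is any complex unital algebra. A \emph{formal solution} is a family of invertible elements $X_n\in\sA[[x,y]]$, $n\in\mathbb Z$, satisfying \eqref{toda}. Proposition \ref{dt} and Lemma \ref{ext} are algebraic and remain valid.

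\begin{thm}\label{jets}
Let $X$ and $X'$ be formal solutions and let $k,l\ge0$. There is a quasicasoratian $\hat X$ of order $N=k+l+1$ on the seed $X$ such that
\[
\hat X_n\equiv X'_n\pmod{(x^{k+1},y^{l+1})}\qquad\text{for all }n\in\mathbb Z.
\]
If $0<\dim\sA<\infty$, then for every seed there is an $X'$ for which no smaller order suffices.
\end{thm}
\begin{proof}
The coefficient of $x^iy^j$ in \eqref{toda} expresses the coefficient of $x^{i+1}y^{j+1}$ in $X_n$ through the coefficients of proper divisors of that monomial in $X_{n-1},X_n,X_{n+1}$. So a formal solution is freely and uniquely determined by its values on the two axes. It also follows that the congruence need only be proved on the axes.

The system \eqref{dirac} for $n=0$ has a formal solution with any given $\phi_1(x,0)$ and $\phi_0(0,y)$, by recursion on the total degree. Extend it by Lemma \ref{ext}. Then $\phi_{1+i}$ and $\phi_{-i}$ are invertible multiples of $D_1^i\phi_1$ and $D_2^i\phi_0$, up to lower derivatives. So the values of an eigenfunction at the origin can be prescribed at all sites. Consequently the sequences $\bar w_j(n)=w_j(n)|_{x=y=0}$, $0\le j<N$, can be prescribed, provided that each $\bar w_0(n)$ is invertible. To do so, take $\sC_0(0,0)=1$ and solve \eqref{rel} at the origin in both directions. All the $\sC_n$ are then invertible.

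We shall use that an operator $h(n)\mapsto A_nh(n-1)-h(n)B_n$ with invertible $A_n,B_n$ is surjective on two-sided sequences. In particular $\Lambda-q_1^i$ is surjective, where $\Lambda h(n)=h(n+1)$.

Put $y=0$ and let a superscript $(i)$ denote the coefficient of $x^i$. By \eqref{E1} and \eqref{top}, for $j<N$,
\[
[i+1]_1w_j^{(i+1)}=-(\Lambda-q_1^i)w_{j-1}^{(i)}+\cdots,
\]
where the omitted terms involve only the seed and $w_j^{(s)},w_{N-1}^{(s)}$ with $s\le i$. By induction, for $i\le j$, the sequence $w_j^{(i)}$ is a surjective operator applied to $\bar w_{j-i}$, plus terms in the $\bar w_s$ with $s>j-i$. By \eqref{top}, $\hat J^{(i)}$ has the same form with $j=N-1$. We can therefore choose $\bar w_{N-1},\dots,\bar w_{N-k}=\bar w_{l+1}$ in turn so that $\hat J\equiv J'$ modulo $x^k$ on $y=0$. This choice does not involve $\bar w_0,\dots,\bar w_l$.

Now put $x=0$ and let $(i)$ denote the coefficient of $y^i$. Set $\bar w_0(n)=X'_n(0,0)X_n(0,0)^{-1}$. By \eqref{E2} and $\hat V_{n-1}=\sigma_2(w_0(n))V_{n-1}w_0(n-1)^{-1}$,
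\[
[i+1]_2w_j^{(i+1)}(n)=\hat V_{n-1}(0,0)\,w_{j+1}^{(i)}(n-1)-q_2^iw_{j+1}^{(i)}(n)V_{n+j}(0,0)+\cdots,
\]
where the omitted terms involve only the seed, $w_{j+1}^{(s)}$ with $s<i$, and $w_0^{(s)}$ with $s\le i$. By induction, for $0<i+j<N$, the sequence $w_j^{(i)}$ is a surjective operator applied to $\bar w_{i+j}$, plus terms in the $\bar w_s$ with $s<i+j$. Choose $\bar w_1,\dots,\bar w_l$ in turn so that $\hat X\equiv X'$ modulo $y^{l+1}$ on $x=0$. Since $\hat X=X'$ at the origin, the congruence for $\hat J$ gives $\hat X\equiv X'$ modulo $x^{k+1}$ on $y=0$. This proves the first claim.

For the second, let $N\le k+l$ and consider the sites $1\le n\le L$. The coefficients to be matched on the axes are $(k+l+1)L$ elements of $\sA$, and they range over an open set. By \eqref{E1} and \eqref{E2}, the corresponding coefficients of $\hat X$ are rational functions of the $\bar w_j(n)$ with $0\le j<N$ and $1-l\le n\le L+k$. These are at most $(k+l)(L+k+l)$ elements of $\sA$, which is fewer when $L>(k+l)^2$. So the data attained by all the orders $N\le k+l$ form a set of measure zero.
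\end{proof}

\section{Conclusions}
The quasicasoratian formula of \cite{LNS} produces special solutions of the nc $q$-2DTL equation. We have shown that its limits give all regular holomorphic solutions on a bidisc, at a geometric rate, exactly when the vacuum itself is regular on that bidisc. This covers, for example, the Grammian solutions of \cite{LWYS} on any such bidisc where they are regular. The obstruction on larger bidiscs lies on the curve $1+(1-q)^2cxy=0$ and disappears at $q=1$. For formal solutions any seed can be used, and the least order that always suffices is $k+l+1$.

Some questions remain open. We have not bounded the number of plane waves in \eqref{waves}, and the approximating solutions may be singular outside the given compact set. We also do not know whether Theorem \ref{main}(a) holds with the vacuum replaced by an arbitrary regular seed.

\end{document}
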